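\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\acc}{acc}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\cH}{\check{H}}
\newcommand{\St}{H^{\textnormal{St}}}
\newcommand{\sep}{\textnormal{sep}}

\begin{document}

\title[Automatic continuity of homology theories]{Automatic continuity of homology theories: Application to Milnor's axioms for compact Hausdorff spaces}
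\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H^*$ be a cohomology theory on compact Hausdorff pairs satisfying Milnor's relative homeomorphism axiom and his countable cluster axiom. We show that $H^*$ takes every inverse limit of at most $\aleph_\omega$ pairs to a direct limit. If the constructible universe has no weakly compact cardinal, the bound can be removed, and Milnor's axioms then characterize \v{C}ech cohomology on all compact Hausdorff pairs. This fails if there is a measurable cardinal. So, provided measurable cardinals are consistent, the extension of Milnor's uniqueness theorem to nonmetrizable compact spaces is independent of ZFC. The corresponding extension for Steenrod homology is false in ZFC. The continuity theorem also holds for all countably additive homology theories of $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

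In~\cite[Chapter~X]{eilenberg-steenrod}, Eilenberg and Steenrod characterized \v{C}ech cohomology on compact Hausdorff pairs by adding to their axioms the requirement of \emph{continuity}: all inverse limits of pairs must be sent to direct limits of groups. In notes from 1961, Milnor~\cite{milnor} showed that for compact \emph{metric} pairs two more elementary axioms suffice. The first is invariance under relative homeomorphisms. The second, the cluster axiom, prescribes the value of the theory on a shrinking wedge of countably many spaces. Together with the Eilenberg--Steenrod axioms, they characterize both \v{C}ech cohomology and Steenrod homology of compact metric pairs.

Both theories are defined on all compact Hausdorff pairs, and both satisfy Milnor's axioms there. But Milnor's uniqueness proof expresses a space as the limit of a \emph{sequence} of polyhedra, so it leaves the nonmetrizable case open; see the account in~\cite[Section~1]{beridze-mdzinarishvili}. Sklyarenko~\cite{sklyarenko}, Petkova~\cite{petkova} and Melikhov~\cite{melikhov} extended the theorem to various classes of noncompact metrizable spaces. For compact Hausdorff spaces, Berikashvili~\cite{berikashvili}, Inassaridze~\cite{inassaridze} and Mdzinarishvili obtained characterizations of Steenrod homology, which are compared in~\cite{beridze-mdzinarishvili}. Each of these assumes either a universal coefficient formula or an axiom about inverse systems of arbitrary size. As far as we know, it has not been decided whether Milnor's own axioms are enough. We settle this question here.

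The main result is Theorem~\ref{theorem-cech}. It shows in ZFC that an ordinary cohomology theory on compact Hausdorff pairs which satisfies Milnor's axioms agrees with \v{C}ech cohomology on all pairs of weight at most $\aleph_\omega$. It also shows that the two agree on \emph{all} pairs if G\"odel's constructible universe $L$ has no weakly compact cardinal. On the other hand, a measurable cardinal produces a second theory satisfying the same axioms. Thus the question for cohomology is independent of ZFC, relative to a measurable cardinal; see Corollary~\ref{corollary-independence}. Allowing uncountable clusters does not remove the difficulty: Theorem~\ref{theorem-strongly-compact} uses a strongly compact cardinal to construct exotic theories satisfying the cluster axiom in every cardinality. For homology the answer is simply negative, by Proposition~\ref{prop-homology}. Independence results were already known for the additivity of one particular theory, strong homology, on noncompact metric spaces~\cite{mardesic-prasolov,bannister-bergfalk-moore}.

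The positive result comes from a general statement, Theorem~\ref{theorem-continuity}. In the absence of large cardinals, a homological functor which preserves direct limits of sequences must preserve all direct limits. The proof has three steps. Section~\ref{sec-trees} writes the order of a regular cardinal $\kappa$ as a union of fewer than $\kappa$ trees, using work of Todorcevic~\cite{todorcevic-pairs,todorcevic-walks} and of Lambie-Hanson and L\"ucke~\cite{lambie-hanson-luecke}. Section~\ref{sec-split} uses these trees to handle chains of split monomorphisms, for an arbitrary functor on an arbitrary cocomplete category. Section~\ref{sec-homological} uses exactness to pass from split chains to all chains.

No commutativity is needed for any of this, and in Section~\ref{sec-cstar} we apply it to $C^*$-algebras. When homology theories are extended to nonseparable algebras, one usually imposes as a separate axiom that they are determined by separable subalgebras; see~\cite{bunke,bunke-duenzinger}. By Corollary~\ref{corollary-separable}, this is automatic for countably additive theories with values in abelian groups or spectra, unless $L$ has a weakly compact cardinal. Section~\ref{sec-milnor} returns to spaces and contains the uniqueness theorem and the counterexamples.

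\section{Tree decompositions of regular cardinals}\label{sec-trees}

This section collects the set theory that we need. By a \emph{tree} we mean a poset with a least element, the \emph{root}, in which the predecessors of each element $t$ are well ordered. The order type of the set of strict predecessors of $t$ is its \emph{height}, $\hgt(t)$. Recall that an uncountable cardinal $\kappa$ is \emph{measurable} if it carries a nonprincipal $\kappa$-complete ultrafilter. An ultrafilter is $\kappa$-complete exactly when it contains one piece of every partition into fewer than $\kappa$ pieces.

\begin{definition}\label{def-arboreal}
An uncountable regular cardinal $\kappa$ is \emph{arboreal} if there are an infinite cardinal $\theta<\kappa$ and tree orders $\prec_\nu$ on the set $\kappa$, for $\nu<\theta$, such that:
\begin{enumerate}
\item The relations $\prec_\nu$ increase with $\nu$, and their union is the usual order of $\kappa$.
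\item None of the trees $(\kappa,\prec_\nu)$ has a chain of cardinality $\kappa$.
\end{enumerate}
An infinite cardinal $\lambda$ is \emph{tame} if every uncountable regular $\kappa\leq\lambda$ is arboreal.
\end{definition}

The next proposition is a translation of known results on subadditive colorings. Part~(1) is a form of Todorcevic's $\rho$-function~\cite{todorcevic-walks}; we include a direct construction.

\begin{proposition}\label{prop-arboreal}
An uncountable regular cardinal $\kappa$ is arboreal in each of the following cases.
\begin{enumerate}
\item $\kappa=\theta^+$ for an infinite regular cardinal $\theta$.
\item $\kappa$ is not weakly compact in $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we construct sets $P_\nu(\beta)\subseteq\beta$, for $\nu<\theta$, by recursion on $\beta<\kappa$. They will satisfy:
\begin{itemize}
\item[(a)] The sets $P_\nu(\beta)$ increase with $\nu$ and their union is $\beta$.
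\item[(b)] $|P_\nu(\beta)|<\theta$.
\item[(c)] If $\alpha\in P_\nu(\beta)$, then $P_\nu(\alpha)=P_\nu(\beta)\cap\alpha$.
\end{itemize}
Put $P_\nu(0)=\emptyset$. For $\beta>0$, choose a strictly increasing sequence $(\beta_i)_{i<\delta}$ with $\delta\leq\theta$ and $\beta=\sup_i(\beta_i+1)$. As $\theta$ is regular, for each $i$ there is an ordinal $g(i)$ such that $i\leq g(i)<\theta$ and $\beta_j\in P_{g(i)}(\beta_i)$ for all $j<i$. Set
$$P_\nu(\beta)=\bigcup_{g(i)\leq\nu}\bigl(P_\nu(\beta_i)\cup\{\beta_i\}\bigr).$$
Then (a) is clear, and (b) holds because only indices $i\leq\nu$ occur. If $j<i$ both occur, then $\beta_j\in P_\nu(\beta_i)$, so $P_\nu(\beta_j)\cup\{\beta_j\}$ is an initial segment of $P_\nu(\beta_i)$. Hence each term of the union is an initial segment of $P_\nu(\beta)$, and (c) for $\beta$ follows from (c) for the $\beta_i$.

Now let $\alpha\prec_\nu\beta$ mean that $\alpha\in P_\nu(\beta)$ or $\alpha=0<\beta$. By (c) this is a tree order, and (a) gives the first condition of Definition~\ref{def-arboreal}. A chain of cardinality $\theta^+$ would contain an element with at least $\theta$ predecessors, contrary to (b).

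For (2), the hypothesis implies the principle $\square(\kappa)$ by~\cite[(1.10)]{todorcevic-pairs}, and this implies $\square^{\textnormal{ind}}(\kappa,\omega)$ by~\cite[Theorem~3.4]{lambie-hanson-luecke}. The latter is the following statement, in which $\acc(C)$ is the set of nonzero $\alpha\in C$ with $\alpha=\sup(C\cap\alpha)$. For each $\beta\in\acc(\kappa)$ there are an integer $n(\beta)$ and closed unbounded sets $C_{\beta,n}\subseteq\beta$, defined for $n(\beta)\leq n<\omega$ and increasing with $n$, such that:
\begin{itemize}
\item[(i)] If $\alpha\in\acc(C_{\beta,n})$, then $n\geq n(\alpha)$ and $C_{\alpha,n}=C_{\beta,n}\cap\alpha$.
\item[(ii)] If $\alpha<\beta$ are in $\acc(\kappa)$, then $\alpha\in\acc(C_{\beta,n})$ for some $n$.
\item[(iii)] There is no closed unbounded $C\subseteq\kappa$ such that, for every $\alpha\in\acc(C)$, the set $C\cap\alpha$ is one of the $C_{\alpha,n}$.
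\end{itemize}
The set $\{0\}\cup\acc(\kappa)$ has order type $\kappa$. On it, let $\alpha\prec_n\beta$ mean that either $\alpha=0<\beta$, or $C_{\beta,n}$ is defined and $\alpha\in\acc(C_{\beta,n})$. These are tree orders by (i). They increase with $n$, and their union is the usual order by (ii). If $\prec_n$ had a chain of cardinality $\kappa$, then the union of the sets $C_{\beta,n}$ along this chain would violate (iii).
\end{proof}

\begin{corollary}\label{corollary-tame}
The cardinal $\aleph_\omega$ is tame. If $L$ has no weakly compact cardinal, then every infinite cardinal is tame.
\end{corollary}

The last lemma of this section is a version of the ultrafilter argument of \L o\'s; see~\cite[\S 94]{fuchs}. Related arguments are applied to functors on sets in~\cite{blass} and~\cite[Theorem~6.3]{adamek}. We allow a filter to contain the empty set.

\begin{lemma}\label{lemma-los}
Let $\kappa$ be arboreal and let $\class{F}$ be a filter on a set $I$ with $|I|\leq\kappa$. Assume that, for every partition of $I$ into fewer than $\kappa$ pieces, some finite union of the pieces belongs to $\class{F}$. Then $\class{F}$ has a least member, and this member is finite.
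\end{lemma}

\begin{proof}
It is enough to find a finite set in $\class{F}$, since one of minimal cardinality is then the least member. Suppose there is none. The partition into points shows that $|I|=\kappa$, so we may take $I=\kappa$. The members of $\class{F}$ and the cofinite sets lie in a common ultrafilter $\class{U}$. It is nonprincipal, and it is $\kappa$-complete by the assumption on partitions.

Take tree orders $\prec_\nu$ as in Definition~\ref{def-arboreal}. By $\kappa$-completeness, for each $\alpha<\kappa$ there is a $\nu<\theta$ with $\{\beta \,|\, \alpha\prec_\nu\beta\}\in\class{U}$. The same $\nu$ works for $\kappa$ many $\alpha$. Any two of these have a common upper bound in the tree $(\kappa,\prec_\nu)$, so they are comparable. This gives a chain of cardinality $\kappa$, a contradiction.
\end{proof}

\section{Split direct systems}\label{sec-split}

In this section $\cat{A}$ is a cocomplete category and $F:\cat{A}\to\Ab$ is a functor, not assumed to be additive. Direct systems are indexed by directed posets. We say that $F$ \emph{preserves the limit} of a direct system $(A_i)$ if the canonical map $\varinjlim F(A_i)\to F(\varinjlim A_i)$ is bijective. We fix an arboreal cardinal $\kappa$, and we assume that $F$ is \emph{continuous below $\kappa$}. By this we mean that $F$ preserves the limit of every direct system whose index set has cardinality less than $\kappa$.

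\begin{definition}\label{def-split}
A \emph{split system} over a poset $P$ consists of objects $A_t$, for $t\in P$, and morphisms $i_{ts}:A_s\to A_t$ and $r_{st}:A_t\to A_s$, for $s\leq t$. We require that the $i_{ts}$ form a covariant functor on $P$, that the $r_{st}$ form a contravariant one, and that $r_{st}i_{ts}=1$.
\end{definition}

For $s\leq t\leq u$ it follows that
\begin{equation}\label{eq-split}
r_{tu}\,i_{us}=i_{ts} \qquad\text{and}\qquad r_{su}\,i_{ut}=r_{st}.
\end{equation}
Let $Q$ be a subset of $P$, equipped with a partial order contained in that of $P$. If no order is specified we use the induced one. The split system restricts to $Q$. We write $A[Q]$ for the colimit of $(A_t,i_{ts})$ over $Q$, and $\iota_t:A_t\to A[Q]$ for the structure maps. Suppose that $Q$ is the union of a directed family of such posets $Q_j$, both as a set and as an order relation. A cocone over $Q$ is the same as a compatible family of cocones over the $Q_j$, and so
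\begin{equation}\label{eq-union}
A[Q]=\varinjlim_j A[Q_j].
\end{equation}
If the family has fewer than $\kappa$ members, then every element of $F(A[Q])$ therefore comes from some $F(A[Q_j])$.

For the next three lemmas, fix a split system over a tree $T$ with $|T|\leq\kappa$, and an element $y\in F(A[T])$. A subset $D\subseteq T$ \emph{supports} $y$ if $y$ is in the image of $F(A[D])\to F(A[T])$. Any larger subset then also supports $y$. We call $D$ a \emph{trunk} if it is downward closed and, for each $t\in T$, the set $\{s\in D \,|\, s\leq t\}$ has a largest element $p_D(t)$.

\begin{lemma}\label{lemma-trunks}
Let $D$ and $D'$ be trunks. Then $A[D]\to A[T]$ is a split monomorphism, and $D\cap D'$ is a trunk. If $D$ and $D'$ both support $y$, then so does $D\cap D'$.
\end{lemma}

\begin{proof}
Write $p=p_D$. We claim that the maps $\iota_{p(t)}r_{p(t)t}:A_t\to A[D]$ form a cocone. Let $s\leq t$. Since $T$ is a tree, $s$ and $p(t)$ are comparable. If $s\leq p(t)$, then $p(s)=s$, and (\ref{eq-split}) gives
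$$\iota_{p(t)}r_{p(t)t}\,i_{ts}=\iota_{p(t)}i_{p(t)s}=\iota_s.$$
If $p(t)<s$, then $p(s)=p(t)$, and (\ref{eq-split}) gives $\iota_{p(t)}r_{p(t)t}\,i_{ts}=\iota_{p(s)}r_{p(s)s}$. This proves the claim. The resulting map $A[T]\to A[D]$ is a retraction of $A[D]\to A[T]$. Let $e_D$ be the associated idempotent of $A[T]$, so that $e_D\iota_t=\iota_{p(t)}r_{p(t)t}$. Then $D$ supports $y$ if and only if $F(e_D)(y)=y$.

The largest element of $D\cap D'$ below $t$ is $p_D(p_{D'}(t))$, so $D\cap D'$ is a trunk. Composing with each $\iota_t$, and using the functoriality of the $r_{st}$, we get $e_De_{D'}=e_{D\cap D'}$. The last assertion follows.
\end{proof}

\begin{lemma}\label{lemma-finite-height}
If every element of $T$ has finite height, then $y$ is supported by a finite set.
\end{lemma}

\begin{proof}
In this case every nonempty downward closed set is a trunk. By Lemma~\ref{lemma-trunks}, the subsets of $T$ which contain a trunk supporting $y$ form a filter $\class{F}$. Consider a partition of $T$ into fewer than $\kappa$ pieces. For each finite union $S$ of pieces which contains the root, let $D_S$ be the largest downward closed subset of $S$. These trunks form a directed family with fewer than $\kappa$ members. Their union is $T$, since each element has only finitely many predecessors. By (\ref{eq-union}) some $D_S$ supports $y$, and then $S\in\class{F}$. So Lemma~\ref{lemma-los} applies.
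\end{proof}

\begin{lemma}\label{lemma-bounded-height}
If $T$ has no chain of cardinality $\kappa$, then $y$ is supported by the set $T_{\leq\xi}=\{t \,|\, \hgt(t)\leq\xi\}$ for some $\xi<\kappa$.
\end{lemma}

\begin{proof}
For $\xi<\kappa$ let $T(\xi)$ be the set of elements of height $\xi$. For $S\subseteq T(\xi)$ put
$$D(\xi,S)=T_{\leq\xi}\cup\{t \,|\, t\geq s \text{ for some } s\in S\}.$$
This is a trunk: if $t$ is not in it, then its largest element below $t$ is the predecessor of $t$ of height $\xi$. We have $D(\xi,T(\xi))=T$, and $D(\xi,-)$ commutes with binary intersections and with directed unions. So by Lemma~\ref{lemma-trunks}, the sets $S$ for which $D(\xi,S)$ supports $y$ form a filter on $T(\xi)$. By (\ref{eq-union}) this filter satisfies the hypothesis of Lemma~\ref{lemma-los}. Let $S_\xi$ be its least member, a finite set. If some $S_\xi$ is empty we are done, so assume that none is.

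Let $\xi<\eta<\kappa$, and let $S'$ be the set of elements of $T(\eta)$ lying above an element of $S_\xi$. Then $D(\xi,S_\xi)\subseteq D(\eta,S')$. So $D(\eta,S')$ supports $y$, and hence $S_\eta\subseteq S'$. Thus, taking predecessors makes $(S_\xi)_{\xi<\kappa}$ into an inverse system of nonempty finite sets. Its limit is nonempty by compactness. A point of the limit is a chain of cardinality $\kappa$ in $T$, contrary to the hypothesis.
\end{proof}

We can now prove the result on which the rest of the paper depends.

\begin{proposition}\label{prop-split}
Let $\kappa$ be arboreal and let $F$ be continuous below $\kappa$. Then $F$ preserves the direct limit of every split system $(A_\alpha)_{\alpha<\kappa}$ over the ordinal $\kappa$.
\end{proposition}

\begin{proof}
Let $A=\varinjlim A_\alpha$. Each $\alpha+1$ is a trunk of the tree $\kappa$, so $A_\alpha\to A$ is a split monomorphism by Lemma~\ref{lemma-trunks}. Hence $\varinjlim F(A_\alpha)\to F(A)$ is injective.

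Now let $x\in F(A)$, and take tree orders $\prec_\nu$ as in Definition~\ref{def-arboreal}. By (\ref{eq-union}), $x$ comes from $F(A[T])$ for one of the trees $T=(\kappa,\prec_\nu)$. By Lemma~\ref{lemma-bounded-height} it comes from $F(A[T_{\leq\xi}])$ for some $\xi<\kappa$.

For each finite set $\sigma\subseteq\xi+1$ containing $0$, let $T_\sigma$ be the set $T_{\leq\xi}$ with the order
$$s<_\sigma t \quad\Longleftrightarrow\quad s\prec_\nu t \ \text{ and } \ \hgt(s)\in\sigma,$$
where the height is computed in $T$. Then $T_\sigma$ is a tree in which each element has at most $|\sigma|$ strict predecessors. The $T_\sigma$ form a directed family with fewer than $\kappa$ members, and the union of their orders is the order of $T_{\leq\xi}$. Using (\ref{eq-union}) again, $x$ comes from some $F(A[T_\sigma])$. By Lemma~\ref{lemma-finite-height} it comes from $F(A[D])$ for a finite subposet $D$ of $T_\sigma$. Choose $\alpha<\kappa$ larger than every element of $D$. The map $A[D]\to A$ factors through $A_\alpha$, so $x$ comes from $F(A_\alpha)$.
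\end{proof}

\section{Continuity of homological functors}\label{sec-homological}

Now let $\cat{A}$ be a cocomplete category which also has products and a zero object. We fix a class of sequences $A'\to A\to A''$ in $\cat{A}$, called \emph{extensions}, with the following two properties.
\begin{itemize}
\item[(E1)] For all objects $B$ and $C$, the canonical sequence $B\to B\times C\to C$ is an extension.
\item[(E2)] The direct limit of a direct system of extensions is an extension.
\end{itemize}

\begin{definition}\label{def-homological}
A \emph{homological functor} $h_*$ on $\cat{A}$ consists of functors $h_n:\cat{A}\to\Ab$, for $n\in\Z$, and natural connecting maps $\partial$, such that each extension gives a long exact sequence
$$\cdots\to h_n(A')\to h_n(A)\to h_n(A'')\xrightarrow{\partial}h_{n-1}(A')\to\cdots.$$
We say that $h_*$ preserves a direct limit if every $h_n$ does.
\end{definition}

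\begin{lemma}\label{lemma-two-of-three}
Let $A'_i\to A_i\to A''_i$ be a direct system of extensions. If a homological functor preserves the limits of two of the three systems, then it preserves the limit of the third.
\end{lemma}

\begin{proof}
The direct limit of the long exact sequences is exact. By (E2) it maps to the long exact sequence of the limit extension, and the five lemma applies.
\end{proof}

In a Grothendieck category, a direct limit can be presented as the quotient of a direct sum by a directed union of direct summands. This is combined with the two out of three property in~\cite[Prop.~3.1/3.2]{gillespie-ding} and~\cite[Lemma~6.1]{estrada-gillespie-odabasi} to prove that the left class of a cotorsion pair is closed under direct limits if it is thick. The next lemma is a nonadditive version of that presentation.

\begin{lemma}\label{lemma-presentation}
Let $(A_\alpha,\varphi_{\beta\alpha})$ be a direct system indexed by an ordinal $\kappa$. There is a direct system of extensions $K_\alpha\to B_\alpha\to A_\alpha$ in which both $(K_\alpha)$ and $(B_\alpha)$ are split systems.
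\end{lemma}

\begin{proof}
Put
$$K_\alpha=\prod_{\xi<\alpha}A_\xi \qquad\text{and}\qquad B_\alpha=\prod_{\xi\leq\alpha}A_\xi=K_\alpha\times A_\alpha,$$
and write $\pi_\xi$ for the projections. Then $K_\alpha\to B_\alpha\xrightarrow{\pi_\alpha}A_\alpha$ is an extension by (E1). For $\alpha\leq\beta$, define $B_\alpha\to B_\beta$ to have $\xi$-component $\pi_\xi$ if $\xi<\alpha$, and $\varphi_{\xi\alpha}\pi_\alpha$ if $\alpha\leq\xi\leq\beta$. Define $K_\alpha\to K_\beta$ to have $\xi$-component $\pi_\xi$ if $\xi<\alpha$, and $0$ if $\alpha\leq\xi<\beta$. Comparing components shows that these maps are transitive and that, together with the $\varphi_{\beta\alpha}$, they are morphisms of extensions. The projections $B_\beta\to B_\alpha$ and $K_\beta\to K_\alpha$ are the retractions required in Definition~\ref{def-split}.
\end{proof}

\begin{theorem}\label{theorem-continuity}
Let $h_*$ be a homological functor on $\cat{A}$ which preserves the direct limit of every sequence $A_0\to A_1\to\cdots$. If $\lambda$ is tame, then $h_*$ preserves the limit of every direct system indexed by a set of cardinality at most $\lambda$.
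\end{theorem}

\begin{proof}
We use induction on the cardinality $\kappa\leq\lambda$ of the index set $I$. A countable directed set has a cofinal increasing sequence, so we may assume that $\kappa$ is uncountable and that every $h_n$ is continuous below $\kappa$. By~\cite[Lemma~1.6]{AR}, $I$ is the union of an increasing chain $(I_\alpha)_{\alpha<\kappa}$ of directed subsets of cardinality less than $\kappa$. Let $A_\alpha$ be the direct limit of the given system over $I_\alpha$. Each of these limits is preserved by $h_*$. It therefore suffices to show that $h_*$ preserves the limit of the chain $(A_\alpha)_{\alpha<\kappa}$.

If $\kappa$ is singular, we pass to a cofinal subchain of smaller cardinality. If $\kappa$ is regular, then it is arboreal. Take $K_\alpha\to B_\alpha\to A_\alpha$ as in Lemma~\ref{lemma-presentation}. By Proposition~\ref{prop-split}, each $h_n$ preserves the limits of $(K_\alpha)$ and $(B_\alpha)$. Lemma~\ref{lemma-two-of-three} completes the induction.
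\end{proof}

\section{Consequences for $C^*$-algebras}\label{sec-cstar}

Here $\cat{A}$ is either the category of all $C^*$-algebras or that of all commutative $C^*$-algebras. Neither algebras nor $*$-homomorphisms are required to be unital. Both categories are cocomplete, and their products are the $\ell^\infty$-products. We take the short exact sequences as extensions. Then (E1) is clear, and (E2) is the usual exactness of direct limits of $C^*$-algebras. The symbol $\bigoplus$ applied to algebras means the $c_0$-sum.

\begin{definition}\label{def-homology-theory}
A \emph{homology theory} on $\cat{A}$ is a homological functor $h_*$ which takes homotopic $*$-homomorphisms to equal maps. It is \emph{countably additive} if the map $\bigoplus_k h_n(A_k)\to h_n(\bigoplus_k A_k)$ is bijective for every $n$ and every countable family $(A_k)$ in $\cat{A}$.
\end{definition}

The following lemma is Milnor's telescope argument~\cite{milnor}, carried over to $C^*$-algebras in~\cite[Theorem~5.1]{schochet}. We give the proof to make clear that it requires neither separable algebras nor injective connecting maps.

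\begin{lemma}\label{lemma-telescope}
A countably additive homology theory $h_*$ on $\cat{A}$ preserves the direct limit of every sequence $A_0\xrightarrow{\varphi_0}A_1\xrightarrow{\varphi_1}\cdots$.
\end{lemma}

\begin{proof}
Let $Z_m$ be the algebra of all $f=(f_0,\dots,f_m)$ with $f_k\in C([0,1],A_k)$, such that $f_0(0)=0$ and $f_{k+1}(0)=\varphi_k(f_k(1))$ for $k<m$. It is commutative if the $A_k$ are. We map $Z_m$ to $Z_{m+1}$ by appending the constant path at $\varphi_m(f_m(1))$.

For $s\in[0,\infty]$ define an endomorphism $\tau_s$ of $Z_m$ by stopping the path at time $s$. Explicitly, if $s=j+u$ with $j\in\{0,\dots,m\}$ and $u\in[0,1]$, then $\tau_s$ keeps $f_k$ for $k<j$, replaces $f_j(t)$ with $f_j(\min(t,u))$, and replaces each later $f_k$ with the constant path at the image of $f_j(u)$. For $s\geq m+1$ we set $\tau_s=1$. This is a homotopy from $0$ to the identity, and it is compatible with the maps $Z_m\to Z_{m+1}$. So the $Z_m$ and their direct limit are all contractible. Thus $h_*$ vanishes on them, and in particular it preserves the limit of $(Z_m)$.

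The map $Z_m\to A_m$ given by $f\mapsto f_m(1)$ is onto. Let $N_m$ be its kernel. Sending $f$ to $(f_k(1))_{k<m}$ gives a direct system of extensions
$$\bigoplus_{k\leq m}C_0((0,1),A_k)\to N_m\to\bigoplus_{k<m}A_k,$$
where the outer transition maps are the standard inclusions. The limits of the two outer systems are preserved, by countable additivity. Apply Lemma~\ref{lemma-two-of-three} to these extensions and then to $N_m\to Z_m\to A_m$.
\end{proof}

Combining this with Theorem~\ref{theorem-continuity} and Corollary~\ref{corollary-tame} gives the following.

\begin{theorem}\label{theorem-cstar}
Let $h_*$ be a countably additive homology theory on $\cat{A}$ and let $\lambda$ be tame, for example $\lambda=\aleph_\omega$. Then $h_*$ preserves all direct limits indexed by sets of cardinality at most $\lambda$. If $L$ has no weakly compact cardinal, then $h_*$ preserves all direct limits.
\end{theorem}

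For a homology theory $h_*$, put $h^{\sep}_n(A)=\varinjlim h_n(A')$, where $A'$ ranges over the separable $C^*$-subalgebras of $A$. This is a functor of $A$, since the image of a separable subalgebra is again one. Given an extension $J\to A\to A/J$, consider the extensions $J\cap A'\to A'\to A'/(J\cap A')$. Their terms are cofinal among the separable subalgebras of $J$, $A$ and $A/J$ respectively. So $h^{\sep}_*$ is a homological functor, it depends only on the restriction of $h_*$ to separable algebras, and the canonical map $h^{\sep}_*\to h_*$ commutes with the connecting maps.

\begin{corollary}\label{corollary-separable}
Let $h_*$ be a countably additive homology theory on $\cat{A}$. If $\lambda$ is tame and $A$ has a dense subset of cardinality at most $\lambda$, then $h^{\sep}_*(A)\to h_*(A)$ is an isomorphism.

Consequently, if $L$ has no weakly compact cardinal, then any two countably additive homology theories on $\cat{A}$ which are isomorphic on separable algebras are isomorphic.
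\end{corollary}

\begin{proof}
Let $S$ be such a dense subset. For $\sigma\subseteq S$, let $A_\sigma$ be the $C^*$-subalgebra generated by $\sigma$. The $A_\sigma$ with $\sigma$ countable are cofinal among the separable subalgebras. As $h_*$ preserves countable direct limits, $h^{\sep}_*(A)$ is the direct limit of the groups $h_*(A_\sigma)$ with $\sigma$ finite. There are at most $\lambda$ such $\sigma$, so this limit is $h_*(A)$ by Theorem~\ref{theorem-cstar}.
\end{proof}

\begin{remark}\label{remark-finitary}
Consider a functor from $C^*$-algebras to spectra which is homotopy invariant and exact, and which preserves countable sums. Its homotopy groups form a countably additive homology theory. So if $L$ has no weakly compact cardinal, then the functor is automatically $s$-finitary in the sense of~\cite[Definition~2.4]{bunke}.
\end{remark}

\section{Milnor's axioms on compact Hausdorff spaces}\label{sec-milnor}

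From now on a \emph{pair} $(X,Y)$ consists of a compact Hausdorff space and a closed subset. The quotient $X/Y$ is a pointed space, with the convention $X/\emptyset=X_+=X\sqcup\{*\}$. A pointed compact Hausdorff space $(X,*)$ is the \emph{cluster} of closed subspaces $X_i$ if these cover $X$, any two of them meet exactly in $*$, and every neighborhood of $*$ contains all but finitely many of them. For metric spaces, the last condition is Milnor's requirement that the diameters tend to zero.

\begin{definition}\label{def-milnor}
A \emph{Milnor cohomology theory} $H^*$ is a cohomology theory on all pairs which satisfies the homotopy and exactness axioms, along with:
\begin{itemize}
\item[(RH)] A map $(X,Y)\to(X',Y')$ which carries $X\setminus Y$ homeomorphically onto $X'\setminus Y'$ induces an isomorphism.
\item[(CL)] If $X$ is the cluster of countably many $X_i$, then the retractions $X\to X_i$ induce an isomorphism $\bigoplus_i H^*(X_i,*)\to H^*(X,*)$.
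\end{itemize}
It is \emph{ordinary}, with coefficient group $G$, if the cohomology of a point is $G$ concentrated in degree $0$. \emph{Milnor homology theories} are defined dually, with a product in (CL).
\end{definition}

\subsection{Uniqueness of \v{C}ech cohomology}

\v{C}ech cohomology $\cH^*(-;G)$ is continuous and satisfies (RH); see~\cite[Chapter~X]{eilenberg-steenrod}. A cluster is the inverse limit of its finite subclusters, so (CL) holds too, even for uncountable clusters. Milnor's uniqueness theorem~\cite{milnor} says that an ordinary theory with coefficient group $G$ which satisfies (RH) and (CL) on metrizable pairs is isomorphic to $\cH^*(-;G)$ on such pairs.

\begin{theorem}\label{theorem-cech}
Let $H^*$ be a Milnor cohomology theory and let $\lambda$ be tame, for example $\lambda=\aleph_\omega$.
\begin{enumerate}
\item If $(X,Y)$ is the limit of an inverse system of pairs $(X_i,Y_i)$, indexed by a directed set of cardinality at most $\lambda$, then $\varinjlim H^*(X_i,Y_i)\cong H^*(X,Y)$.
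\item If $H^*$ is ordinary with coefficient group $G$, then there is a morphism of cohomology theories $\cH^*(-;G)\to H^*$, independent of $\lambda$, which is an isomorphism on every pair $(X,Y)$ with $X$ of weight at most $\lambda$.
\end{enumerate}
In particular, if $L$ has no weakly compact cardinal, then every Milnor cohomology theory is continuous, and $\cH^*(-;G)$ is, up to isomorphism, the only ordinary one with coefficient group $G$.
\end{theorem}

\begin{proof}
By Gelfand duality, $(X,*)\mapsto C_0(X\setminus\{*\})$ is an anti-equivalence from pointed compact Hausdorff spaces to commutative $C^*$-algebras. Pointed homotopies correspond to homotopies, and clusters correspond to $c_0$-sums. The sequences $Y\to X\to X/Y$ with $*\in Y$ correspond to extensions. Define
$$h_n(C_0(X\setminus\{*\}))=H^{-n}(X,*).$$
By (RH) and the exact sequence of the triple $(X,Y,*)$, this is a homology theory on commutative $C^*$-algebras. It is countably additive by (CL). Moreover, (RH) gives natural isomorphisms $H^n(X,Y)\cong h_{-n}(C_0(X\setminus Y))$. Under these, the coboundary of the pair $(X,Y)$ becomes the connecting map of the extension
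\begin{equation}\label{eq-pair}
C_0(X\setminus Y)\to C(X)\to C(Y).
\end{equation}

For (1), we have $C(X)=\varinjlim C(X_i)$ and $C(Y)=\varinjlim C(Y_i)$. Applying (E2) to (\ref{eq-pair}) gives $C_0(X\setminus Y)=\varinjlim C_0(X_i\setminus Y_i)$. So the statement follows from Theorem~\ref{theorem-cstar}.

For (2), let $\check h_*$ be the homology theory obtained in the same way from $\cH^*(-;G)$. Separable algebras correspond to metrizable spaces, so Milnor's theorem gives $\check h^{\sep}_*\cong h^{\sep}_*$. Continuity of \v{C}ech cohomology gives $\check h_*\cong\check h^{\sep}_*$. We obtain a morphism
$$\check h_*\cong\check h^{\sep}_*\cong h^{\sep}_*\to h_*$$
which commutes with the connecting maps, and hence a morphism $\cH^*(-;G)\to H^*$. If $X$ has weight at most $\lambda$, then $C_0(X\setminus Y)$ has a dense subset of cardinality at most $\lambda$, and Corollary~\ref{corollary-separable} applies. The final statement follows from Corollary~\ref{corollary-tame}.
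\end{proof}

\subsection{Exotic theories from large cardinals}

In the rest of the paper coefficients are in $\Z$. We first show that some set-theoretic hypothesis is needed in Theorem~\ref{theorem-cech}.

\begin{proposition}\label{prop-measurable}
If there is a measurable cardinal, then there is an ordinary Milnor cohomology theory with coefficient group $\Z$ which is not isomorphic to $\cH^*$.
\end{proposition}

\begin{proof}
Let $\class{U}$ be a nonprincipal $\kappa$-complete ultrafilter on an uncountable cardinal $\kappa$. The ultrapower functor $M\mapsto M^\kappa/\class{U}$ on abelian groups is exact. By countable completeness, any function $\kappa\to\bigoplus_{k<\omega}M_k$ has values in a finite subsum on a set in $\class{U}$, and any function $\kappa\to\Z$ is constant on such a set. So the ultrapower functor preserves countable direct sums and fixes $\Z$. Therefore
$$H^n(X,Y)=\cH^n(X,Y)^\kappa/\class{U}$$
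is an ordinary Milnor cohomology theory with coefficient group $\Z$.

Let $X$ be the one-point compactification of the discrete set $\kappa$. Then $\cH^0(X,*)$ is free with basis $\kappa$, so it has cardinality $\kappa$. But $H^0(X,*)$ contains a copy of the set $\kappa^\kappa/\class{U}$, which is larger. Indeed, given functions $f_\xi:\kappa\to\kappa$ for $\xi<\kappa$, choose $f(\alpha)\notin\{f_\xi(\alpha) \,|\, \xi\leq\alpha\}$ for each $\alpha$. Then $f$ differs from every $f_\xi$ modulo $\class{U}$.
\end{proof}

The same construction applied to operator $K$-theory shows that, given a measurable cardinal, a countably additive theory on all $C^*$-algebras need not be determined by the separable ones.

If ZFC is consistent, then it is consistent that $L$ has no weakly compact cardinal. So we have the following, where theories are understood as definable classes in the usual way.

\begin{corollary}\label{corollary-independence}
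Assume that ZFC is consistent with the existence of a measurable cardinal. Then ZFC does not decide whether Milnor's axioms characterize \v{C}ech cohomology on compact Hausdorff pairs.
\end{corollary}

The theory in Proposition~\ref{prop-measurable} fails the cluster axiom for a cluster of $\kappa$ spaces. One might therefore hope to regain uniqueness in ZFC from the \emph{unrestricted cluster axiom}, which is (CL) with the word ``countably'' omitted. The next theorem rules this out, for homology as well as cohomology, provided strongly compact cardinals are consistent.

We use two facts. First, a strongly compact cardinal $\kappa$ is inaccessible, and for every set $Y$ there is a $\kappa$-complete ultrafilter on the set of subsets of $Y$ of cardinality less than $\kappa$ which contains $\{S \,|\, y\in S\}$ for each $y\in Y$; see~\cite[\S 22]{kanamori}. Second, Milnor~\cite{milnor} shows that Steenrod homology $\St_*$ is an ordinary Milnor homology theory on all pairs, with a natural exact sequence
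\begin{equation}\label{eq-uct}
0\to\Ext(\cH^{n+1}(X,Y),\Z)\to\St_n(X,Y)\to\Hom(\cH^n(X,Y),\Z)\to0.
\end{equation}
It follows from (\ref{eq-uct}) and the five lemma that $\St_*$ satisfies the unrestricted cluster axiom.

\begin{theorem}\label{theorem-strongly-compact}
Assume there is a strongly compact cardinal $\kappa$. Then there are ordinary Milnor theories $H^*$ and $H_*$, with coefficient group $\Z$ and satisfying the unrestricted cluster axiom, such that $H^*\not\cong\cH^*$ and $H_*\not\cong\St_*$.
\end{theorem}

\begin{proof}
Call a set \emph{small} if it has cardinality less than $\kappa$. Since $\kappa$ is inaccessible, the closure of a small subset of a Hausdorff space is small. For a pointed compact Hausdorff space $X$, let $\Phi(X)$ be the commutative $C^*$-algebra of all bounded functions $X\to\C$ which vanish at $*$ and are continuous on every small closed subset. This is a contravariant functor of $X$. We check that it takes the sequences $Y\to X\to X/Y$ to extensions, that it preserves homotopies, and that it takes all clusters to $c_0$-sums.

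Let $Y\subseteq X$ be closed with $*\in Y$, and let $f\in\Phi(Y)$. For each small $S\subseteq Y$, use Tietze's theorem to choose $g_S\in C(X)$ which agrees with $f$ on the closure of $S$ and has $\|g_S\|\leq\|f\|$. Take an ultrafilter on the small subsets of $Y$ as above. Since $\C$ is small, for each $x\in X$ the number $g_S(x)$ has the same value $g(x)$ for almost all $S$. By the choice of the ultrafilter, $g$ extends $f$. By $\kappa$-completeness, on any given small set $g$ agrees with $g_S$ for almost all $S$. So $g\in\Phi(X)$, and $\Phi(X)\to\Phi(Y)$ is onto. Next, every small closed subset of $X/Y$ is the image, and hence a quotient, of a small closed subset of $X$. It follows that the kernel of $\Phi(X)\to\Phi(Y)$ is $\Phi(X/Y)$.

Let $u:X\times[0,1]\to X'$ be a pointed homotopy and let $f\in\Phi(X')$. We claim that $t\mapsto f(u(-,t))$ is norm continuous. Otherwise there are $\varepsilon>0$, a convergent sequence $t_k\to t$, and points $x_k$ with $|f(u(x_k,t_k))-f(u(x_k,t))|\geq\varepsilon$. This is impossible, because $f\circ u$ is continuous on the small compact set $\overline{\{x_k\}}\times[0,1]$.

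Let $X$ be the cluster of any family $(X_i)$. Extension by zero embeds $\bigoplus_i\Phi(X_i)$ in $\Phi(X)$. Any sequence of points taken from distinct $X_i$ converges to $*$, and each $f\in\Phi(X)$ tends to $0$ along it. So for each $\varepsilon>0$ only finitely many restrictions $f|_{X_i}$ have norm greater than $\varepsilon$. Hence the embedding is onto.

Now let $X^\sharp$ be the pointed compact space dual to $\Phi(X)$, and define
$$H^n(X,Y)=\cH^n((X/Y)^\sharp,*), \qquad H_n(X,Y)=\St_n((X/Y)^\sharp,*).$$
The connecting maps are those of the pair $((X_+)^\sharp,(Y_+)^\sharp)$. By what we have shown, these are Milnor theories satisfying the unrestricted cluster axiom. They agree with $\cH^*$ and $\St_*$ on small pairs, so they are ordinary with coefficient group $\Z$.

Consider the ordinal space $X=[0,\kappa]$. It is the inverse limit of the small spaces $[0,\alpha]$, for $\alpha<\kappa$, along the retractions $\xi\mapsto\min(\xi,\alpha)$. The point $\kappa$ is isolated in every small subset containing it. So $\Phi(X_+)$ consists of the functions on $X$ which are continuous on $[0,\kappa)$ and have an arbitrary value at $\kappa$. A continuous function on $[0,\kappa)$ is eventually constant. Therefore $(X_+)^\sharp=(X\sqcup\{p\})_+$, where the new isolated point $p$ has the same image as $\kappa$ in every $[0,\alpha]$.

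The characteristic function of $p$ is then a class in $H^0(X)$ which comes from no $H^0([0,\alpha])$. So $H^*$ is not continuous, and $H^*\not\cong\cH^*$. Likewise, $[p]-[\kappa]$ is a nonzero element in the kernel of $H_0(X)\to\varprojlim H_0([0,\alpha])$. For $\St_0$ this map is bijective, by (\ref{eq-uct}) and the vanishing of $\cH^1$ on zero-dimensional compact spaces. So $H_*\not\cong\St_*$.
\end{proof}

\subsection{The homological case}

The proof of Proposition~\ref{prop-split} works with individual elements of a direct limit, and it does not dualize. In fact the homological form of Theorem~\ref{theorem-cech} already fails at weight $\aleph_1$.

\begin{proposition}\label{prop-homology}
In ZFC, there is an ordinary Milnor homology theory with coefficient group $\Z$ which differs from $\St_*$ on a pair of weight $\aleph_1$.
\end{proposition}

\begin{proof}
For $\alpha<\omega_1$, let $V_\alpha$ be the $\Q$-vector space with basis $\{e_\xi \,|\, \alpha\leq\xi<\omega_1\}$. The coordinate projections $V_\alpha\to V_\beta$, for $\alpha\leq\beta$, form a direct system with limit $0$. Put
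$$E_n(X,Y)=\varinjlim_{\alpha<\omega_1}\Hom(\cH^n(X,Y),V_\alpha).$$
Each $V_\alpha$ is an injective abelian group, so $E_*$ satisfies the homotopy and exactness axioms and (RH). It satisfies (CL) because direct limits over $\omega_1$ commute with countable products. It vanishes on a point. So $\St_*\oplus E_*$ is an ordinary Milnor homology theory with coefficient group $\Z$.

Let $X$ be the one-point compactification of the discrete set $\omega_1$. Then $E_0(X,*)=\varinjlim V_\alpha^{\omega_1}$. The element $(e_\xi)_{\xi<\omega_1}$ of $V_0^{\omega_1}$ has nonzero image at every stage, so $E_0(X,*)$ is a nonzero $\Q$-vector space. But $\St_0(X,*)\cong\Z^{\omega_1}$ by (\ref{eq-uct}), and this group has no nonzero divisible subgroup.
\end{proof}

\begin{remark}\label{remark-open}
Two finer questions are not answered here. The existence of an exotic ordinary Milnor cohomology theory follows from a measurable cardinal, and it implies that $L$ has a weakly compact cardinal. We do not know its exact consistency strength. Nor do we know whether, in the absence of large cardinals, (RH) and the unrestricted cluster axiom characterize Steenrod homology among ordinary theories.
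\end{remark}

\end{document}
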